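\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\mypart}[1]{\section*{#1}}
\newtheorem{mainthm}{Theorem}[section]
\renewcommand{\themainthm}{\thesection.\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
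\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\colim}{colim}

\title{The Classification of E-infinity Structures on the Bar Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse proved that the bar complex of an E-infinity algebra has a natural E-infinity structure, unique among those which come from the bar module and restrict to the shuffle product on commutative algebras. We drop both conditions and determine all natural E-infinity structures on the bar complex, over any commutative ring. They form a homotopy discrete space, whose components are certain products on integer-valued polynomials.

We then classify the nondegenerate structures on the $n$-fold bar complex, for every $n\geq 1$, by an explicit class of formal group laws. Up to equivalence there is exactly one such structure over the integers, whereas over $\FF_p$ they are parametrized by $\ZZ_p^\times$.
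\end{abstract}

\maketitle

\mypart{Introduction}

The reduced bar complex $B(A)$ of a commutative dg-algebra $A$ is a commutative algebra under the shuffle product. In~\cite{Bar}, Fresse extends this construction to algebras over an $E_\infty$-operad, over any commutative ring $\kk$. He makes $B(A)$ into an $E_\infty$-algebra, naturally in $A$, and he shows that two such structures are equivalent under two hypotheses. Both must be induced by operad actions on the bar module, the right module which represents the functor $B$. Both must be equal to the shuffle structure, at the chain level, whenever $A$ is commutative. We call the resulting structure \emph{standard}.

The purpose of this paper is to find all natural $E_\infty$-structures on $B$, with neither hypothesis. Uniqueness cannot hold outright, since the zero multiplication is natural. Call a structure \emph{nondegenerate} if the algebras $\Tor^{\kk[x_1,\dots,x_j]}_*(\kk,\kk)$ which it defines are generated by $\Tor_1$. One might hope that this condition singles out the standard structure. We shall see that it does over $\ZZ$, and that it does not over $\FF_p$.

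Let $I$ be the tensor product of $\kk$ with the ring of integer-valued polynomials which vanish at $0$. A \emph{numerical product} is a commutative and associative bilinear product on $I$ for which the dilations $f(x)\mapsto f(ax)$ are multiplicative. A one-dimensional commutative formal group law $G$ is \emph{normal} if, for every $j$, the series $[1]_G(t),\dots,[j]_G(t)$ form a basis of $(t)/(t^{j+1})$. Our main results, Theorems~\ref{thm:discrete}--\ref{thm:iterated}, hold over every commutative ring $\kk$:
\begin{enumerate}
\item The space of natural $E_\infty$-structures on $B$ has contractible components, one for each numerical product. A structure is determined, up to a contractible choice, by the product it induces on the homology of $B(V)$ for algebras $V$ with zero multiplication.
\item Two natural structures on $B$ are equivalent if and only if their numerical products are isomorphic.
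\item For every $n\geq1$, the equivalence classes of nondegenerate natural structures on the iterated bar complex $B^n$ correspond to the isomorphism classes of normal formal group laws over $\kk$.
\item There is exactly one such class if $\kk=\ZZ$ or if $\kk$ is a $\QQ$-algebra. If $\kk$ is a field of characteristic $p$, the classes correspond to the continuous characters $\Gal(\kk^{\mathrm{sep}}/\kk)\to\ZZ_p^\times$.
\end{enumerate}
Fresse's structure corresponds to the pointwise product of polynomials and to the multiplicative group law. The one case we leave open is that of degenerate structures on $B^n$ for $n\geq 2$.

\medskip
The idea is that the operad of all natural operations on $B$ has its homology in degree zero, so that no obstruction theory is left. The numerical product of a structure can be read off from a single algebra, the cochains of the circle. For $n\geq2$ the operad of natural operations has higher homology, and a new argument is needed. A nondegenerate structure on $B^n$ amounts to an $E_\infty$-algebra with the cohomology of $S^n$, and we prove that this algebra comes from a circle by suspension.

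\medskip
Our results and methods are related to the following earlier work.
\begin{enumerate}
\item We use Fresse's lifting argument~\cite{Bar} throughout. It already shows that the lifts of a \emph{given} action on the commutative bar module form a contractible space. In~\cite{Hopf}, over a field, Fresse deduces the normalization by the shuffle product from strict compatibility with the unit and the coproduct of the bar construction. We assume no compatibility of this kind.
\item The generators of our operad are the power operations of Loday~\cite{Loday}, interpreted geometrically by McCarthy~\cite{McCarthy}. Klamt~\cite{Klamt} computed the formal operations on Hochschild chains of commutative algebras over a field, and Proposition~\ref{prop:End} is the counterpart of her result for the bar complex. The arity filtrations of~\S\ref{sec:iterated module} are a chain version of Arone's tower for mapping spaces~\cite{Arone,AK}.
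\item Moulinos, Robalo and To\"en~\cite{MRT} and Moulinos~\cite{Moulinos} attach a circle to every formal group. Mondal and Reinecke~\cite{MR} call its suspensions formal spheres, and they identify the unipotent homotopy type of a Calabi--Yau variety over an algebraically closed field of characteristic $p$ with such a sphere. Theorem~\ref{thm:desuspension} is a statement of the same kind. It concerns $E_\infty$-algebras over an arbitrary ring, but only the ordinary case. Its proof rests on Mandell's $p$-adic homotopy theory~\cite{Mandell}, and follows~\cite{MandellZ} in its use of the arithmetic square.
\end{enumerate}

\mypart{Contents}

The part \emph{``Background''} fixes definitions. In the part \emph{``The multiplicative structures of the bar construction''}, we compute the operad of natural operations (\S\ref{sec:operations}), we decide when two structures are equivalent (\S\ref{sec:equivalence}), and we relate nondegenerate structures to formal groups (\S\ref{sec:formal}). The last part, \emph{``The iterated bar construction and forms of spheres''}, completes the classification for $B^n$ (\S\ref{sec:spheres}).

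\mypart{Background}

\subsection{Modules over operads and the bar module}\label{sec:conventions}
We keep the conventions of~\cite{Bar}. Complexes are $\ZZ$-graded, algebras have no unit, and operads and modules vanish in arity $0$. We write $\COp$ for the commutative operad. We fix a $\Sigma_*$-cofibrant $E_\infty$-operad $\EOp$, with a morphism from Stasheff's operad, and a cofibrant $E_\infty$-operad $\QOp$. We take $\QOp$ non-negatively graded, which is no restriction up to homotopy equivalence.

A right $\EOp$-module $M$ defines a functor $S_\EOp(M,-)$ on $\EOp$-algebras. A \emph{bimodule} is a $\QOp$-algebra in right $\EOp$-modules. Commutative algebras in right $\COp$-modules are bimodules by restriction.

\subsubsection{The bar module}
We use the following results of~\cite[\S\S1.2, 1.4, 2.1, 2.2]{Bar}.
\begin{enumerate}
\item[(B1)] We have $B=S_\EOp(B_\EOp,-)$ for a cofibrant right module $B_\EOp$. The morphism $B_\EOp\to B_\COp$ is a weak-equivalence, and $\End_{B_\EOp}\to\End_{B_\COp}$ is an acyclic fibration of operads. If an action of $\QOp$ on $B_\EOp$ lifts an action on $B_\COp$, then $B_\EOp\to B_\COp$ is a morphism of bimodules.
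\item[(B2)] Let two weakly-equivalent bimodules be cofibrant as right modules. Their functors are connected by natural morphisms of $\QOp$-algebras, which are weak-equivalences on all $\EOp$-algebras that are cofibrant as dg-modules.
\item[(B3)] If $\EOp$ is cofibrant, the standard structure allows one to iterate $B$. The functor $B^n$ is represented by the cofibrant module $B^n_\EOp=B(B^{n-1}_\EOp)$, which is weakly-equivalent to $B^n_\COp=B(B_\COp^{n-1})$. Here $B^0_\COp=\COp$.
\end{enumerate}
Whenever $n\geq2$ we assume that $\EOp$ is cofibrant.

\subsubsection{The derived point of view}\label{sec:derived}
A right $\COp$-module is a contravariant functor on finite sets and surjections. The homotopy theory of right $\COp$-modules, or of right $\EOp$-modules, is that of such functors with values in the derived $\infty$-category of $\kk$. Bimodules model the non-unital commutative algebras for the Day convolution~\cite{PS}, that is, the lax symmetric monoidal functors~\cite{Glasman}. Among these, the symmetric monoidal functors are the functors $j\mapsto K^{\otimes j}$ attached to non-unital $E_\infty$-coalgebras $K$, by~\cite[\S2.2.4]{HA}.

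\subsection{Natural structures}\label{sec:natural}
For functors $\Phi,\Phi'$ from $\EOp$-algebras to dg-modules, let $\Nat(\Phi',\Phi)$ be the dg-module of homogeneous $\kk$-linear maps $\Phi'(A)\to\Phi(A)$ which commute with all algebra morphisms. The dg-modules $\Nat_\Phi(r)=\Nat(\Phi^{\otimes r},\Phi)$, $r\geq1$, form an operad. A \emph{natural structure} on $\Phi$ is an operad morphism $\QOp\to\Nat_\Phi$, in other words a lift of $\Phi$ to $\QOp$-algebras.

Two natural structures are \emph{homotopic} if these operad morphisms are. They are \emph{equivalent} if the lifts are connected by a chain of natural morphisms of functors to $\QOp$-algebras, each a weak-equivalence on the $\EOp$-algebras that are cofibrant as dg-modules. The intermediate functors are arbitrary.

Let $A_j$ be the algebra of polynomials in $x_1,\dots,x_j$ without constant term. The multilinear part of $B^n(A_j)$ is $B^n_\COp(j)$. Its homology is free of rank one, on a class $z_j$ of degree $nj$ (see Lemma~\ref{lem:kappa}). A natural structure on $B^n$ is \emph{nondegenerate} if, for all $a,b\geq1$, the product of $z_a$ and $z_b$, taken in disjoint sets of variables, is a unit multiple of $z_{a+b}$. For $n=1$ this is the condition of the introduction.

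\subsection{Numerical polynomials}\label{sec:numerical}
The module $I$ has the basis $\binom xl$, $l\geq1$. Let $I_{\leq j}$ be spanned by the first $j$ basis elements. The evaluations $\ev_1,\dots,\ev_j$ form a basis of the dual of $I_{\leq j}$, because the matrix of the $\binom al$ is unitriangular. In particular an element of $I$ is determined by its values at positive integers. We write $[a]f(x)=f(ax)$ for the dilations, $a\geq1$.

Let $\POp$ be the operad of linear maps $I^{\otimes r}\to I$ which commute with the dilations, acting diagonally on the source. A numerical product is an operad morphism $\COp\to\POp$. An isomorphism of numerical products is a multiplicative invertible element of $\POp(1)$.

For $f\in I_{\leq j}$ we have $f(xy)\in I_{\leq j}\otimes I_{\leq j}$. A linear form $\theta$ on $I^{\otimes r}$ therefore gives an element $\tilde\theta\in\POp(r)$ by
\[
\tilde\theta(f_1\otimes\dots\otimes f_r)(y)=\theta\bigl(f_1(xy)\otimes\dots\otimes f_r(xy)\bigr),
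\]
where $\theta$ acts on the variable $x$. This is a bijection, with inverse given by composition with $\ev_1$, and we identify $\theta$ with $\tilde\theta$. Let $F^j\POp(r)$ consist of the forms which vanish on $\binom x{l_1}\otimes\dots\otimes\binom x{l_r}$ for $|l|=l_1+\dots+l_r<j$. This filtration is complete, and composition is continuous. The forms $\psi^{a}=\ev_{a_1}\otimes\dots\otimes\ev_{a_r}$ span a dense submodule, and they compose by
\begin{equation}\label{eq:psi}
\psi^{a}\circ_i\psi^{b}=\psi^{(a_1,\dots,a_ib_1,\dots,a_ib_s,\dots,a_r)}.
\end{equation}
In particular the ring $\POp(1)$ is commutative.

An element $\theta\in\POp(1)$ multiplies both $x^j$ and $I_{\leq j}/I_{\leq j-1}$ by $\theta(x^j)$. It is thus invertible if and only if all the $\theta(x^j)$ are units. Similarly, a numerical product satisfies $x^a*x^b=c_{a,b}\,x^{a+b}$, where $c_{a,b}=\ev_1(x^a*x^b)$. We call it \emph{nondegenerate} if all the $c_{a,b}$ are units.

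\mypart{The multiplicative structures of the bar construction}

\section{The operad of natural operations}\label{sec:operations}

\subsection*{Introduction}
In this section we prove:

\begin{mainthm}\label{thm:discrete}
The operad $\Nat_B$ is weakly-equivalent to the operad of $\kk$-modules $\POp$. Moreover:
\begin{enumerate}
\item Every numerical product $*$ gives a natural structure $\nabla_*$ on $B$. Every natural structure is homotopic to $\nabla_*$ for exactly one $*$, and the components of $\Map(\QOp,\Nat_B)$ are contractible.
\item Two natural structures are homotopic as soon as they induce the same product on $H_*(B(V))$ for all free $\kk$-modules $V$ of finite rank, regarded as algebras with zero multiplication.
\end{enumerate}
\end{mainthm}

We first reduce natural operations to module morphisms, and then we compute the latter.

\subsection{From functors to modules}

\begin{lemm}\label{lem:nat}
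If $X$ and $M$ are cofibrant right $\EOp$-modules, then
\[
\Hom_\EOp(X,M)\to\Nat(S_\EOp(X,-),S_\EOp(M,-))
\]
is a weak-equivalence. In particular $\End_{B^n_\EOp}\to\Nat_{B^n}$ is a weak-equivalence.
\end{lemm}

\begin{proof}
The module $X$ is a retract of a cell module, whose cells are shifts of the free modules $\EOp^{\otimes m}$. Cell attachments split as graded modules. For a cell module, both sides are thus limits of continuous towers of surjections, with one kernel for each cell. We may therefore assume $X=\EOp^{\otimes m}$. The source is then $M(m)$, and $S_\EOp(X,A)=A^{\otimes m}$.

Let $D_i$ be the dg-module with basis $e_i,\delta e_i$, where $e_i$ has degree $d_i$. The free algebra on $D=D_1\oplus\dots\oplus D_m$ represents the $m$-tuples of elements of degrees $d=(d_1,\dots,d_m)$. So a natural map $\theta$ is determined by the elements
\[
\omega_d=\theta(e_1\otimes\dots\otimes e_m)\in S(M,D)=\textstyle\bigoplus_j M(j)\otimes_{\Sigma_j}D^{\otimes j}.
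\]
The module $M$ is $\Sigma_*$-cofibrant~\cite[Proposition 14.1.1]{Modules}. As a functor to graded modules, $S(M,-)$ is hence a retract of a sum of shifted tensor powers.

The additivity of $\theta$ in its $i$th variable says that the diagonal $D_i\to D_i'\oplus D_i''$ sends $\omega_d$ to $\omega_d'+\omega_d''$. The component of $\omega_d$ of weight $0$ in $D_i$ must then vanish. So must each component of weight at least $2$, because it can be read off from the terms in which the first factor $D_i$ is primed and the other ones are doubly primed. Therefore $\omega_d\in M(m)\otimes D_1\otimes\dots\otimes D_m$.

Let $\pi_d$ be the projection of a dg-module onto degree $d$. We have shown that the natural maps are exactly the locally finite sums
\[
\textstyle\sum_{d\in\ZZ^m,\ \epsilon\in\{0,1\}^m}\ \xi_{d,\epsilon}\circ(\delta^{\epsilon_1}\pi_{d_1}\otimes\dots\otimes\delta^{\epsilon_m}\pi_{d_m}),
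\]
with unique coefficients $\xi_{d,\epsilon}\in M(m)$. We have $[\delta,\pi_d]=\delta\pi_d-\delta\pi_{d+1}$ and $[\delta,\delta\pi_d]=0$. The target is thus the complex of cubical cochains of $\mathbb{R}^m$ with coefficients in $M(m)$. Our map is the inclusion of the constants, which is a homotopy equivalence.
\end{proof}

\begin{lemm}\label{lem:homotopy}
Homotopic natural structures are equivalent. Homotopic actions of $\QOp$ on a right module give weakly-equivalent bimodules.
\end{lemm}

\begin{proof}
Let $d_0,d_1:\Phi\otimes N^*(\Delta^1)\to\Phi$ be the evaluations at the endpoints. Let $\mathsf{D}(r)$ consist of the triples $(\theta,\theta_0,\theta_1)$ of natural operations, on $\Phi\otimes N^*(\Delta^1)$ and twice on $\Phi$, such that $d_i\theta=\theta_id_i^{\otimes r}$. The operad morphism $\mathsf{D}\to\Nat_\Phi\times\Nat_\Phi$ is a fibration, because $(d_0,d_1)$ has a natural graded section. It suffices to lift a homotopic pair $(\nabla_0,\nabla_1)$ to $\mathsf{D}$, and by homotopy lifting it suffices to lift $(\nabla_0,\nabla_0)$.

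The Barratt--Eccles operad $\mathsf{W}$ acts naturally on normalized cochains~\cite{BF}. This gives a morphism $\Nat_\Phi\otimes\mathsf{W}\to\mathsf{D}$ from the aritywise tensor product. Both of its projections are equal to the acyclic fibration $\Nat_\Phi\otimes\mathsf{W}\to\Nat_\Phi$, through which $\nabla_0$ lifts. The proof for modules is the same.
\end{proof}

\subsection{The endomorphism operad of the commutative bar module}
For a commutative algebra $A$, the complex $\kk\oplus B(A)$ is a commutative Hopf algebra under the shuffle product $\smile$ and deconcatenation. Let $u$ be its projection onto $B(A)$. The convolution power $u_l$ of $l$ copies of $u$ sends a word to the sum, over its cuts into $l$ non-empty words, of the shuffle products of the pieces. For $\theta\in\POp(r)$, put
\[
\iota(\theta)(b_1,\dots,b_r)=\sum_{l}\theta\Bigl(\binom x{l_1}\otimes\dots\otimes\binom x{l_r}\Bigr)\,u_{l_1}(b_1)\smile\dots\smile u_{l_r}(b_r).
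\]
The sum is finite. Taking for $A$ the operad $\COp$, as an algebra in right modules over itself, we obtain a cycle $\iota(\theta)\in\End_{B_\COp}(r)$ of degree $0$.

We filter all complexes of module morphisms by arity: $F^j$ consists of the maps which vanish in arities $<j$. The map $\iota$ preserves filtrations.

\begin{prop}\label{prop:End}
The map $\iota:\POp\to\End_{B_\COp}$ is a filtered weak-equivalence of operads. The operad $\End_{B_\COp}$ vanishes in positive degrees, so that $\iota$ identifies $\POp$ with its cycles of degree $0$.
\end{prop}

\begin{proof}
The $a$th convolution power of the identity restricts to $\Psi^a=\sum_{l\geq1}\binom al u_l$ on $B(A)$. Hence $\iota(\psi^a)=\Psi^{a_1}\smile\dots\smile\Psi^{a_r}$. Since the Hopf algebra is commutative, the $\Psi^a$ are algebra morphisms and $\Psi^a\Psi^b=\Psi^{ab}$. So $\iota$ respects the composites~\eqref{eq:psi}, and it is an operad morphism by continuity.

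As a graded right module, $B_\COp^{\otimes r}$ is free, with one generator of arity and degree $|l|$ for each sequence $l$ of $r$ word lengths. Thus $\End_{B_\COp}(r)=\prod_l\Sigma^{-|l|}B_\COp(|l|)$ as a graded module, and the subquotient $F^j/F^{j+1}$ is the product of the complexes with $|l|=j$.

The complex $B_\COp(j)$ lies in degrees $\leq j$. Its homology is the multilinear part of $\Tor_*^{\kk[x_1,\dots,x_j]}(\kk,\kk)$, which is freely generated by $z_j=[x_1]\smile\dots\smile[x_j]$. The operation $u_{l_1}\smile\dots\smile u_{l_r}$ sends the generator indexed by $l$ to $z_{|l|}$, and it kills the other generators of arity $\leq|l|$. So $\iota$ is a weak-equivalence on subquotients, and both filtrations are complete.
\end{proof}

Let $w_i$ be a shuffle product of $j_i$ words of length one. These words are primitive, so that $\Psi^aw_i=a^{j_i}w_i$. By continuity,
\begin{equation}\label{eq:eigen}
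\iota(\theta)(w_1,\dots,w_r)=\theta(x^{j_1}\otimes\dots\otimes x^{j_r})\,w_1\smile\dots\smile w_r .
\end{equation}

\subsection{The existence and uniqueness theorem}\label{sec:existence}
A numerical product makes $B_\COp$ into a commutative algebra $(B_\COp,*)$. We define $\nabla_*$ by lifting this action through the acyclic fibration of~(B1). The bimodule $(B_\EOp,\nabla_*)$ is weakly-equivalent to $(B_\COp,*)$. Every action of $\QOp$ on $B_\EOp$ arises in this way. Indeed, for degree reasons, its image in $\End_{B_\COp}$ factors through a morphism from $H_0(\QOp)=\COp$ to the cycles of degree~$0$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Lemma~\ref{lem:nat}, (B1) and Proposition~\ref{prop:End}, we have weak-equivalences
\[
\Nat_B\xleftarrow{\ \sim\ }\End_{B_\EOp}\xrightarrow{\ \sim\ }\End_{B_\COp}\xleftarrow{\ \sim\ }\POp .
\]
Hence $\Map(\QOp,\Nat_B)\simeq\Map(\QOp,\POp)$. The latter space may be computed in non-negatively graded operads, where the constant simplicial object $\POp$ is Reedy fibrant. It is therefore the set of morphisms $H_0(\QOp)\to\POp$. This proves~(1).

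For an algebra $V$ as in~(2), the differential of $B(V)$ vanishes, and a structure homotopic to $\nabla_*$ induces the product $\iota(*)$ on $H_*(B(V))=B(V)$. An element of degree $0$ of $\End_{B_\COp}(2)$ sends generators to combinations of permuted words in single letters. It is thus determined by its action on the $B(V)$. This proves~(2).
\end{proof}

\subsubsection{Remark}
The proof applies to any cofibrant non-negatively graded operad in place of $\QOp$, and only its $H_0$ matters. For instance, a natural $E_2$-structure on $B$ extends to an $E_\infty$-structure, uniquely up to a contractible choice.

\section{The equivalence of natural structures}\label{sec:equivalence}

\subsection*{Introduction}
Let $\nabla^n_*$ be the natural structure on $B^n(A)=B(B^{n-1}(A))$ obtained by putting $\nabla_*$ on the outer bar construction. Its bimodule is weakly-equivalent to $(B^n_\COp,*)=(B_\COp,*)\circ_\COp B^{n-1}_\COp$. By~\eqref{eq:eigen}, the structure $\nabla^n_*$ is nondegenerate if and only if $*$ is. We prove:

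\begin{mainthm}\label{thm:equivalence}
For every $n\geq1$, the structures $\nabla^n_*$ and $\nabla^n_{*'}$ are equivalent if and only if the numerical products $*$ and $*'$ are isomorphic. In particular, the equivalence classes of natural structures on $B$ correspond to the isomorphism classes of numerical products.
\end{mainthm}

The point is to recover $*$ from the value of the functor on the cochains of a sphere.

\subsection{The iterated bar module}\label{sec:iterated module}
For right $\COp$-modules, put $(M\boxtimes N)(J)=M(J)\otimes N(J)$, with the diagonal action of surjections. If $N$ is a commutative algebra in right $\COp$-modules, we have a natural morphism
\[
\kappa:M\circ_\COp N\to M\boxtimes N,\qquad m(n_1,\dots,n_l)\mapsto f^*m\otimes n_1\cdots n_l .
\]
Here $n_i\in N(J_i)$, and $f:J_1\sqcup\dots\sqcup J_l\to\{1,\dots,l\}$ is the evident surjection. If $M$ is a commutative algebra as well, then $\kappa$ is a morphism of algebras.

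For a pointed simplicial set $X$, let $\underline X(j)$ be the reduced normalized chain complex of $X^{\wedge j}$. The diagonals and the Eilenberg--Mac Lane map make $\underline X$ into a commutative algebra in right $\COp$-modules. We have $B_\COp=\underline{S^1}$ by~\cite[Lemma 4.1.1]{Bar}. From now on we set $N=B_\COp^{n-1}$, and $\nu$ denotes the generator of $N(1)$.

\begin{lemm}\label{lem:kappa}
The morphism $\kappa$ is a weak-equivalence for every cofibrant $M$. The commutative algebra $B^n_\COp$ is weakly-equivalent to $\underline{S^n}$, and the homology of $B^n_\COp(j)$ is freely generated by the shuffle product $z_j$ of $j$ words $[\nu]$.
\end{lemm}

\begin{proof}
By induction on $n$, the products $N(J)\otimes N(J')\to N(J\sqcup J')$ are weak-equivalences. For $M=\COp^{\otimes l}$, the map $\kappa$ is the sum, over the surjections $f:J\to\{1,\dots,l\}$, of the products $\bigotimes_iN(f^{-1}(i))\to N(J)$. The first claim follows by induction on cells. We then get weak-equivalences of commutative algebras $B^n_\COp\to B_\COp\boxtimes N\simeq\underline{S^1}\boxtimes\underline{S^{n-1}}\to\underline{S^n}$.
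\end{proof}

\begin{lemm}\label{lem:suspension}
Let $M$ be a right $\COp$-module such that the homology of each $M(j)$ is concentrated in degree $j$. The map
\[
\sigma:\Hom_\COp(B_\COp^{\otimes r},M)\to\Hom_\COp((B^n_\COp)^{\otimes r},M\boxtimes N),\qquad\sigma(f)=\kappa\,(f\circ_\COp N),
\]
is surjective on $H_0$, and its target has no homology in negative degrees. The same holds modulo $F^j$, for every $j$.
\end{lemm}

\begin{proof}
As a graded right module, $(B^n_\COp)^{\otimes r}$ is free on the iterated words in distinct letters, which the symmetric groups permute freely. Such a generator of arity $j$ has degree at most $nj$. Equality holds exactly when all letters of the outer words are copies of $\nu$, and these generators correspond to the generators of arity $j$ of $B_\COp^{\otimes r}$.

The map $\sigma$ is filtered. In the subquotient $F^j/F^{j+1}$ of its target, consider the subcomplex of the maps which vanish on the generators of degree $<nj$. The map $\sigma$ sends the subquotient $\prod_{|l|=j}\Sigma^{-j}M(j)$ of its source into this subcomplex, by $m\mapsto\pm m\otimes\nu^j$. This is a weak-equivalence onto the subcomplex, by Lemma~\ref{lem:kappa}. The quotient by the subcomplex is filtered by copies of $\Sigma^{-d}(M(j)\otimes N(j))$ with $d<nj$, whose homology lies in positive degrees.

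The cone of $\sigma$ is thus the limit of a tower of surjections whose kernels have their homology in positive degrees. The transition maps are surjective on $H_1$. So the cone and all its stages have their homology in positive degrees. The source of $\sigma$ and its stages have their homology in degree $0$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:H0}
The operad morphism $\POp\to\End_{B^n_\COp}$, $\theta\mapsto\iota(\theta)\circ_\COp N$, induces isomorphisms $\POp(r)\cong H_0(\End_{B^n_\COp}(r))$ and $\POp(r)/F^j\cong H_0(\End_{B^n_\COp}(r)/F^j)$.
\end{prop}

\begin{proof}
Surjectivity follows from Proposition~\ref{prop:End} and the two previous lemmas. By~\eqref{eq:eigen}, the class of $\theta$ modulo $F^j$ determines the numbers $\theta(x^{j_1}\otimes\dots\otimes x^{j_r})$ for $j_1+\dots+j_r<j$. This proves injectivity modulo $F^j$ when $\kk=\ZZ$. The complex $\End_{B^n_\COp}(r)/F^j$ is defined over $\ZZ$, where it is bounded, degreewise free of finite rank, and without negative homology. Its $H_0$ therefore commutes with base change, which gives the second isomorphism for all $\kk$. The first map is then injective, since $\bigcap_jF^j\POp(r)=0$.
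\end{proof}

\subsection{The cochain algebra of a sphere}\label{sec:test}
For an $\EOp$-algebra $A$, let $M_A(j)=\Hom(A^{\otimes j},\kk)$. This is a commutative algebra in right $\EOp$-modules, and
\[
\Hom_\EOp(X,M_A)=\Hom(S_\EOp(X,A),\kk).
\]
Morphisms of bimodules on the left correspond to morphisms of $\QOp$-algebras on the right. If $A$ is cofibrant and perfect as a complex, then $M_A$ is the bimodule attached to the coalgebra dual to $A$ in~\S\ref{sec:derived}.

Now let $A$ be a cofibrant model of the reduced cochain algebra of $S^n$. We have $M_A\simeq\underline{S^n}$, compatibly with the self-maps of $S^n$.

\begin{lemm}\label{lem:test}
There is an isomorphism $H_0(B^n(A))\cong I$ under which the self-map of $S^n$ of degree $a$ acts by $[a]$, and $\nabla^n_*$ induces the product $*$.
\end{lemm}

\begin{proof}
We fix the equivalence $B^n_\COp\simeq M_A$ given by Lemma~\ref{lem:kappa}. It corresponds to a linear form $\varepsilon$ on $H_0(B^n(A))$ which is multiplicative for the standard product.

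Let $X_j\subset B^n_\COp$ be the finite cell module generated by the arities $\leq j$, and let $K_j$ be the value of its derived functor on $A$. Then $B^n(A)\simeq\colim_jK_j$. The complex $K_j$ is perfect, and its dual is $\End_{B^n_\COp}(1)/F^{j+1}$, which has no negative homology. By Proposition~\ref{prop:H0}, the module $H_0(K_j)$ is the dual of $\POp(1)/F^{j+1}$, that is, $I_{\leq j}$. So $H_0(B^n(A))=I$, in such a way that $\ev_a=\varepsilon\,\Psi^a$.

It follows that $\Psi^a$ acts by $[a]$, and that each $\ev_a$ is multiplicative for the standard product. The latter is therefore the pointwise product. Hence each $\psi^{(a,b)}\in\POp(2)$ acts on $I$ tautologically. So does every element of $\POp(2)$, because $F^{i+j+1}\POp(2)$ vanishes on $X_i\otimes X_j$.

The map of degree $a$ defines a class in $H_0(\End_{B^n_\COp}(1))=\POp(1)$ which multiplies $z_j$ by $a^j$. This class is $\psi^a$, by~\eqref{eq:eigen} over $\ZZ$ and by base change in general. The map acts on $I$ by the transpose of composition with $\psi^a$, which is $[a]$.
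\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
An isomorphism of numerical products gives an isomorphism $(B^n_\COp,*)\cong(B^n_\COp,*')$, and hence an equivalence of natural structures by~(B2).

Conversely, evaluate an equivalence on the algebra $A$ of Lemma~\ref{lem:test}. We obtain an isomorphism $(I,*)\cong(I,*')$ which commutes with the endomorphisms of $A$. Since $A$ is cofibrant, the self-maps of $S^n$ are realized by such endomorphisms. So this isomorphism commutes with the dilations. The last assertion follows from Theorem~\ref{thm:discrete} and Lemma~\ref{lem:homotopy}.
\end{proof}

\subsubsection{Remark}
By~\cite[Theorem 4.A]{Bar}, the standard structure models the suspension of cofibrant $E_\infty$-algebras. Since our test algebra is cofibrant, no other equivalence class of natural structures on $B$ has this property.

\section{Nondegenerate structures and formal groups}\label{sec:formal}

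\subsection*{Introduction}
All formal groups are commutative and one-dimensional, and isomorphisms need not be strict. We prove:

\begin{mainthm}\label{thm:formal}
The isomorphism classes of nondegenerate numerical products, and hence the equivalence classes of nondegenerate natural structures on $B$, correspond to the isomorphism classes of normal formal group laws over $\kk$. Moreover:
\begin{enumerate}
\item If $\kk$ is semilocal, they correspond to all forms of $\Gm$ over $\kk$.
\item If $\kk$ is a field of characteristic $p$, they correspond to the continuous characters $\Gal(\kk^{\mathrm{sep}}/\kk)\to\ZZ_p^\times$.
\item If $\kk$ is a $\QQ$-algebra, there is exactly one class.
\item If $\kk=\ZZ$, there is exactly one class. The only nondegenerate numerical products are the pointwise product and its negative.
\end{enumerate}
\end{mainthm}

Here a \emph{form} of an object is an object which becomes isomorphic to it over a faithfully flat $\kk$-algebra.

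\subsection{Forms of the multiplicative group}
For a formal group $G$, let $\mm_G$ be the ideal of the functions which vanish at the origin, and let $D_G$ be its continuous dual. The group law makes $D_G$ into a commutative algebra, and the endomorphisms $[a]_G$ equip it with dilations. For $G=\Gm$, the pairing $\langle f,(1+t)^a-1\rangle=f(a)$ identifies $D_G$ with $I$, with its pointwise product and its dilations.

\begin{lemm}\label{lem:forms}
\begin{enumerate}
\item A numerical product is nondegenerate if and only if $(I,*)$ is a form of $(I,\cdot)$, as an algebra with dilations.
\item A normal formal group law defines a form of $\Gm$.
\item The map $G\mapsto D_G$ is a bijection from the isomorphism classes of forms of $\Gm$ to those of forms of $(I,\cdot)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\kk'$ be a $\kk$-algebra. The morphisms $(I,*)\to(I,\cdot)$ over $\kk'$ which commute with dilations are the maps $\tilde\theta$ such that $\theta:(I,*)\to\kk'$ is multiplicative. They satisfy $c_{a,b}\,\theta(x^{a+b})=\theta(x^a)\theta(x^b)$. If $\tilde\theta$ is invertible and $\kk'$ is faithfully flat, then the $c_{a,b}$ are units.

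Conversely, if the $c_{a,b}$ are units, then $\tilde\theta$ is invertible as soon as $\theta(x)$ is. So we get an isomorphism over the flat $\kk$-algebra $\kk'=(\kk\oplus I,*)[x^{-1}]$. The $j$th power of $x$ for $*$ is a unit multiple of $x^j$, and $\ev_1(x^j)=1$. Hence $x$ is not nilpotent over any residue field of $\kk$, and $\kk'$ is faithfully flat.

(2) By Cartier duality, the algebra morphisms $\kk\oplus D_G\to\kk'$ are the homomorphisms $G\to\Gm$ over $\kk'$. The isomorphisms are thus represented by the flat algebra $(\kk\oplus D_G)[\beta^{-1}]$, where $\beta$ is the coefficient of $t$. It remains to check that $G\cong\Gm$ over every algebraically closed field over $\kk$. This is clear in characteristic $0$. In characteristic $p$, normality gives $[p]_G(t)\not\equiv0$ modulo $t^{p+1}$. So $G$ has height one, and $G\cong\Gm$ by Lazard's theorem~\cite{Lazard}.

(3) The automorphisms of $\Gm$ over $\kk'$ are the series $\sum_l\theta(\binom xl)t^l$, where $\theta:(I,\cdot)\to\kk'$ is multiplicative and $\theta(x)$ is a unit. Such a series induces $\tilde\theta$ on $I$. So $\Gm$ and $(I,\cdot)$ have the same automorphism group scheme $U=\Spec(\kk\oplus I)[x^{-1}]$. By faithfully flat descent, both kinds of forms are classified by $U$-torsors.
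\end{proof}

\begin{lemm}\label{lem:normal}
Let $G$ be a form of $\Gm$. Then $D_G$ is isomorphic to $I$, as a module with dilations, if and only if $G$ has a coordinate in which its law is normal. This is always the case when $\kk$ is semilocal.
\end{lemm}

\begin{proof}
For $\xi\in\mm_G$, the formula $\alpha_\xi(\beta)(a)=\langle\beta,[a]_G^*\xi\rangle$ defines a map $\alpha_\xi:D_G\to I$, which sends the dual $D_{\leq j}$ of $\mm_G/\mm_G^{j+1}$ into $I_{\leq j}$. Indeed, this is true for $\Gm$, and it descends. Every map $\alpha$ which commutes with dilations is of this form, with $\xi=\ev_1\alpha$.

The map $D_{\leq j}\to I_{\leq j}$ is bijective if and only if $[1]_G^*\xi,\dots,[j]_G^*\xi$ is a basis of $\mm_G/\mm_G^{j+1}$. If $\alpha_\xi$ is bijective, then this map is a split injection between projective modules of rank $j$, and hence it is bijective. This proves the first claim.

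For $G=\Gm$ we have $\mm_G=\POp(1)$, on which $U$ acts by multiplications. By descent, $\mm_G/\mm_G^{j+1}$ is in general an invertible module over $\Lambda_j=\POp(1)/F^{j+1}$, with $\psi^a$ acting as $[a]_G^*$. The condition above says that $\xi$ generates this module. If $\kk$ is semilocal, so are the finite $\kk$-algebras $\Lambda_j$. Their invertible modules are then free, and units lift along $\Lambda_{j+1}\to\Lambda_j$. We can therefore choose compatible generators.
\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
By Lemma~\ref{lem:forms}, nondegenerate numerical products correspond, up to isomorphism, to the forms $G$ of $\Gm$ for which $D_G\cong I$ as a module with dilations. By Lemmas~\ref{lem:forms}(2) and~\ref{lem:normal}, these are the formal groups of normal laws. This proves the main claim and~(1).

By Mahler's theorem, $\FF_p\oplus I$ is the ring of locally constant functions on $\ZZ_p$ when $\kk=\FF_p$. In characteristic $p$ we thus have $U=\ZZ_p^\times$, which gives~(2). Over a $\QQ$-algebra all formal group laws are isomorphic, which gives~(3).

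Let $\kk=\ZZ$, so that $c_{a,b}=\pm1$. Since $x^{a+2}-x^a\in3I$ for $a\geq1$, we have $c_{a+2,b}\equiv c_{a,b}$ modulo $3$. Hence $c_{a,b}$ depends only on the parities of $a$ and $b$. Associativity gives $c_{2,2}c_{4,1}=c_{2,3}c_{2,1}$, whence $c_{2,2}=c_{2,1}=c_{1,2}$. Then
\[
\ev_1\Bigl(\binom x2*\binom x2\Bigr)=\frac{c_{2,2}-c_{2,1}-c_{1,2}+c_{1,1}}4=\frac{c_{1,1}-c_{2,2}}4
\]
is an integer, which forces $c_{1,1}=c_{2,2}$. So all the $c_{a,b}$ are equal. As the monomials span $I\otimes\QQ$, the product $*$ is plus or minus the pointwise product. These two products are isomorphic through $-1$.
\end{proof}

\subsubsection{An exotic structure}
Let $\kk=\FF_p$ with $p$ odd, and let $d\in\FF_p$ be a non-square. Split $I$ into even and odd functions. Put $f*g=d\,fg$ if both $f$ and $g$ are odd, and $f*g=fg$ in the other cases. This is a nondegenerate numerical product. On the bar complex of a commutative algebra, it multiplies the shuffle product by $d$ when both factors lie in the $(-1)$-eigenspace of the antipode.

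The $p$th power of $x$ is $d^{(p-1)/2}x=-x$ for $*$, and it is $x$ for the pointwise product. An isomorphism multiplies $x$ by a scalar. So $\nabla_*$ is not equivalent to the standard structure.

\mypart{The iterated bar construction and forms of spheres}

\section{The desuspension of nondegenerate structures}\label{sec:spheres}

\subsection*{Introduction}
The following theorem extends the classification to all iterated bar complexes.

\begin{mainthm}\label{thm:iterated}
Let $n\geq2$. Every nondegenerate natural structure on $B^n$ is equivalent to $\nabla^n_*$ for a nondegenerate numerical product $*$, which is unique up to isomorphism. The equivalence classes of these structures are therefore described by Theorem~\ref{thm:formal}, independently of $n$.
\end{mainthm}

We work in this section with $\infty$-categories of non-unital $E_\infty$-algebras, and tensor products are derived. The cotangent complex of such an algebra means that of its unitalization.

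For a connective $E_\infty$-algebra $R$ over $\ZZ$, let $\Sph_n(R)$ be the space of $E_\infty$-$R$-algebra structures on the module $R[-n]$, whose generator $e$ has cohomological degree $n$. This is the space of operad morphisms into an endomorphism operad with components $R[n(r-1)]$. Hence $\Sph_n$ preserves limits. The tensor product with the reduced cochains of $S^{n-1}$ gives a map $\Omega^{n-1}:\Sph_1(R)\to\Sph_n(R)$.

Say that $A\in\Sph_n(\kk)$ is \emph{ordinary} if, for every prime $p$, the Steenrod operation $P^0$ (or $Sq^0$) of $A\otimes_\kk\kk/p$ sends $e$ to a unit multiple of $e$. Here $\kk/p$ is the usual quotient ring. We prove that ordinary algebras lie in the image of $\Omega^{n-1}$, first in characteristic $p$ and then in general, and we deduce Theorem~\ref{thm:iterated}.

\subsection{Forms of spheres in characteristic $p$}

\subsubsection{Recollections}
A \emph{$p$-finite space} is here a pointed connected space with finitely many non-trivial homotopy groups, all finite $p$-groups. Let $C(Y)$ denote the reduced cochain algebra with coefficients in $\FF_p$. We use two results of~\cite[\S\S5--6]{Mandell}, see also~\cite[\S2]{DAG}.
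\begin{enumerate}
\item[(M1)] For $j\geq1$, the algebra $C(K(\ZZ/p,j))$ is the cofibre of the endomorphism $1-P^0$ of the free algebra on a class of degree $j$.
\item[(M2)] The functor $C$ takes a homotopy pullback of $p$-finite spaces over a simply connected base to a pushout.
\end{enumerate}
The operation $P^0$ is additive and vanishes on trivial algebras, so that it is killed by derivations. By~(M1), the cotangent complex of $C(K(\ZZ/p,j))$ vanishes. By~(M2) and a principal refinement of the Postnikov tower, so does the cotangent complex of $C(Y)$ for every $p$-finite space $Y$, as is well known~\cite[\S2.4]{DAG}.

\begin{lemm}\label{lem:charp}
Let $R$ be a commutative $\FF_p$-algebra and $n\geq2$. Let $A\in\Sph_n(R)$ satisfy $P^0e=ce$ for a unit $c$. Then there are $A_1\in\Sph_1(R)$ and an equivalence $\Omega^{n-1}A_1\to A$. The cotangent complexes of $A_1$ and $A$ over $R$ vanish.
\end{lemm}

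\begin{proof}
\emph{Step 1: a local system.} For a $p$-finite space $Y$, consider the \'etale sheaf of spaces $Z_Y(S)=\Map_{\FF_p}(C(Y),A\otimes_RS)$ on $\Spec R$. By~(M2), the functor $Y\mapsto Z_Y$ preserves pullbacks over simply connected bases.

Let $j\geq n$. By~(M1), the sheaf $Z_{K(\ZZ/p,j)}$ is the fibre of the self-map of $K(\mathcal{O},j-n)$ given by $s\mapsto s-cs^p$. This map is \'etale locally surjective, and its kernel $V$ is a local system of rank one over $\FF_p$. So $Z_{K(\ZZ/p,j)}=K(V,j-n)$. By induction on the order of $\pi$, we obtain
\[
Z_{K(\pi,j)}=K(T(\pi),j-n),
\]
where $T$ is an exact functor from finite abelian $p$-groups to finite locally constant sheaves, with $T(\ZZ/p)=V$. By exactness, $T(\ZZ/p^m)$ is locally free of rank one over $\ZZ/p^m$. Its generators form a torsor $\Spec R_m$ under $\Gamma_m=(\ZZ/p^m)^\times$, and these torsors form a tower.

\emph{Step 2: twisted cochains.} If $\Gamma_m$ acts on a pointed space $Y$, let $C(Y)^\tw=(C(Y)\otimes R_m)^{h\Gamma_m}$ be the $R$-algebra obtained by Galois descent. It does not change when we replace $m$ by $m+1$. Put $Z^\tw_Y(S)=\Map_R(C(Y)^\tw,A\otimes_RS)$. Over $R_m$ this sheaf is $Z_Y$.

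Let $K_m=K(\ZZ/p^m,n)$. We normalize the action of $\Gamma_m$ on $R_m$ so that the tautological generator of $T(\ZZ/p^m)$ is an equivariant map $C(K_m)\to A\otimes_RR_m$. It then defines a global section $\tau_m$ of the discrete sheaf $Z^\tw_{K_m}$, and these sections are compatible.

\emph{Step 3: lifting the sections.} Let $W_m=\Sigma^{n-1}B\ZZ/p^m$, with its natural action of $\Gamma_m$. Let $Y_m$ be its Postnikov truncation in degrees $\leq n+m$, and let $Y_0=K_0$ be a point. The space $Y_m$ is $p$-finite and $(n-1)$-connected, with first Postnikov stage $K_m$. Since $H_{n+1}(W_m;\ZZ)=0$, Whitehead's exact sequence shows that $\pi_{n+1}(S^n)\to\pi_{n+1}(W_m)$ is onto. Hence the map
\[
Y_{m+1}\to Y_m\times_{K_m}K_{m+1}
\]
is bijective on $\pi_n$ and surjective on $\pi_{n+1}$, so that its fibre is $n$-connected. Refine its Moore--Postnikov tower by the $p$-adic filtration of the homotopy groups. We obtain a finite equivariant tower of fibrations $Y'\to Y$ between simply connected spaces, with fibres $K(\pi,j)$, where $j\geq n+1$ and $\pi$ is an $\FF_p$-vector space.

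Each of these fibrations is principal once we forget the action. By Step~1, the lifts to $Z^\tw_{Y'}$ of a global section of $Z^\tw_Y$ form a sheaf which is locally $K(T(\pi),j-n)$. This is a $(j-n)$-gerbe banded by a local system $L$ of $\FF_p$-vector spaces. It has a global section if its class in $H^{j-n+1}_{\text{\'et}}(\Spec R,L)$ vanishes~\cite[\S7.2.2]{HTT}. This group is zero, by the Artin--Schreier sequence $0\to L\to L\otimes\mathcal{O}\to L\otimes\mathcal{O}\to0$, because $j-n+1\geq2$. By induction on $m$, we get compatible sections of the $Z^\tw_{Y_m}$ lying over the $\tau_m$.

\emph{Step 4: passage to the limit.} Put $A_1=\colim_mC(B\ZZ/p^m)^\tw$. The map $W_m\to Y_m$ is a cohomology isomorphism in degrees $\leq n+m$. So Step~3 gives a morphism
\[
\Omega^{n-1}A_1=\colim_mC(W_m)^\tw\simeq\colim_mC(Y_m)^\tw\to A .
\]
We examine it over the faithfully flat algebra $R_\infty=\colim_mR_m$. The colimit of the reduced cohomologies $\bar H^*(B\ZZ/p^m;\FF_p)$ is $\FF_p$, in degree $1$. Our morphism sends the fundamental class to $\tau_1$, a generator of $V$. This element is non-zero over every residue field, and hence it is a unit multiple of $e$. So the morphism is an equivalence, and it identifies the module $A_1$ with $R[-1]$. Over $R_\infty$, both algebras are filtered colimits of cochain algebras of $p$-finite spaces. Their cotangent complexes therefore vanish.
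\end{proof}

\subsection{Forms of spheres over an arbitrary ring}

\begin{thm}\label{thm:desuspension}
Let $n\geq2$. Every ordinary algebra $A\in\Sph_n(\kk)$ is equivalent to $\Omega^{n-1}A_1$ for some $A_1\in\Sph_1(\kk)$.
\end{thm}

\begin{proof}
We first work over the derived $p$-completion $\kk_p$ of $\kk$. It is the limit of the tower
\[
\kk/p\leftarrow\kk\otimes\ZZ/p\leftarrow\kk\otimes\ZZ/p^2\leftarrow\cdots,
\]
where each map $R'\to R$ is a square-zero extension $R'=R\times_{R\oplus L[1]}R$ by a connective module $L$, see~\cite[\S7.4.1]{HA}. An $R'$-module vanishes if its base change to $R$ does. So the vanishing of a cotangent complex passes from an algebra over $R$ to any lift over $R'$. Moreover, morphisms out of an algebra with vanishing cotangent complex lift uniquely along square-zero extensions.

Suppose given $A_1\in\Sph_1(R)$ and an equivalence $\Omega^{n-1}A_1\to A\otimes_\kk R$, with both cotangent complexes zero. The two base changes of $A_1$ to $R\oplus L[1]$ agree over $R$, and hence they are equivalent. As $\Sph_1$ preserves pullbacks, $A_1$ lifts to $R'$. The equivalence then lifts too. Starting from Lemma~\ref{lem:charp} and passing to the limit, we find that $A\otimes_\kk\kk_p$ lies in the image of $\pi_0\Sph_1(\kk_p)\to\pi_0\Sph_n(\kk_p)$.

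Next, let $R$ be a connective $\QQ$-algebra, and let $n\geq1$ for the moment. We compute $\Sph_n(R)$ with the minimal model of the rational commutative operad, whose generators of arity $r\geq2$ have degree $r-2$. Filtering by arity, we write $\Sph_n(R)$ as the limit of a tower of principal fibrations. The $r$th fibre is the space of equivariant maps from the generators to $R[n(r-1)]$. It has no homotopy in degrees below $n(r-1)-(r-2)$, a number which is at least $n$. So $\Sph_n(R)$ is $(n-1)$-connected.

Finally, put $\hat\kk=\prod_p\kk_p$. The arithmetic square gives, for all $n\geq1$,
\[
\Sph_n(\kk)\simeq\Sph_n(\kk\otimes\QQ)\times_{\Sph_n(\hat\kk\otimes\QQ)}\textstyle\prod_p\Sph_n(\kk_p).
\]
By the previous paragraph, the map $\pi_0\Sph_n(\kk)\to\prod_p\pi_0\Sph_n(\kk_p)$ is surjective for $n=1$ and injective for $n\geq2$. So the algebras found over the $\kk_p$ come from some $A_1\in\Sph_1(\kk)$, and $\Omega^{n-1}A_1\simeq A$.
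\end{proof}

\subsection{The classification for the iterated bar complex}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
By Lemmas~\ref{lem:nat} and~\ref{lem:homotopy}, we may assume that the given structure comes from a bimodule structure on $B^n_\EOp$. Nondegeneracy says that the corresponding lax symmetric monoidal functor is symmetric monoidal. By~\S\ref{sec:derived} and~\S\ref{sec:test}, this bimodule is equivalent to $M_A$ for some $A\in\Sph_n(\kk)$.

The algebra $A$ is ordinary. Indeed, $P^0$ is computed from the product $(A^{\otimes p})_{h\Sigma_p}\to A$, which is dual to the structure map $M_A(1)\to M_A(p)^{h\Sigma_p}$ of the underlying right module. This right module is equivalent to $\underline{S^n}$, for which $P^0$ is the identity. An equivalence acts on the components of arities $1$ and $p$ by units of $\kk$, because the equivariant endomorphisms of a shifted line are scalars up to homotopy. So $P^0e$ is a unit multiple of $e$.

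By Theorem~\ref{thm:desuspension} and Lemma~\ref{lem:kappa}, we have an equivalence of bimodules $M_A\simeq M\boxtimes N$, where $M=M_{A_1}$ and $N=B^{n-1}_\COp$. Represent the underlying module of $M$ by a right $\COp$-module. The underlying module of $M_A$ is $B^n_\COp$, so we get a weak-equivalence of right modules $B^n_\COp\to M\boxtimes N$. By Lemma~\ref{lem:suspension}, it is homotopic to $\sigma(f)=(f\boxtimes N)\,\kappa$ for some $f:B_\COp\to M$. Since $\kappa$ is a weak-equivalence and each $N(j)$ is equivalent to a shift of $\kk$, the morphism $f$ is a weak-equivalence.

Actions of a cofibrant operad transfer along weak-equivalences between cofibrant and fibrant objects~\cite[Theorem 3.5]{BM},~\cite{Props}. The bimodule $M$ is thus equivalent to $B_\EOp$ with some action of $\QOp$, and hence to $(B_\COp,*)$ for some numerical product, by~\S\ref{sec:existence}. This product is nondegenerate, because $M$ is symmetric monoidal. We conclude that
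\[
M_A\simeq(B_\COp,*)\boxtimes N\simeq(B^n_\COp,*)
\]
as bimodules. By~(B2), the given structure is equivalent to $\nabla^n_*$. The uniqueness of $*$ is Theorem~\ref{thm:equivalence}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Ahearn, N. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).
\bibitem{Arone} G. Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{BF} C. Berger, B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004).
\bibitem{BM} C. Berger, I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).
\bibitem{Bar} B. Fresse, \emph{The bar complex of an E-infinity algebra}, Adv. Math. 223 (2010), arXiv:math/0601085.
\bibitem{Hopf} B. Fresse, \emph{The universal Hopf operads of the bar construction}, arXiv:math/0701245.
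\bibitem{Modules} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem{Props} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010).
\bibitem{Glasman} S. Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. 23 (2016).
\bibitem{Klamt} A. Klamt, \emph{The complex of formal operations on the Hochschild chains of commutative algebras}, arXiv:1309.7882.
\bibitem{Lazard} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955).
\bibitem{Loday} J.-L. Loday, \emph{Op\'erations sur l'homologie cyclique des alg\`ebres commutatives}, Invent. Math. 96 (1989).
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.
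\bibitem{Mandell} M. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).
\bibitem{MandellZ} M. Mandell, \emph{Cochains and homotopy type}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006).
\bibitem{McCarthy} R. McCarthy, \emph{On operations for Hochschild homology}, Comm. Algebra 21 (1993).
\bibitem{MR} S. Mondal, E. Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv:2302.10703.
\bibitem{Moulinos} T. Moulinos, \emph{Filtered formal groups, Cartier duality, and derived algebraic geometry}, arXiv:2101.10262.
\bibitem{MRT} T. Moulinos, M. Robalo, B. To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. 26 (2022).
\bibitem{PS} D. Pavlov, J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).
\end{thebibliography}

\end{document}
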